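\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\xb}{\mathbf x}
\newcommand{\yb}{\mathbf y}
\newcommand{\zb}{\mathbf z}
\newcommand{\ab}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\K}{\mathfrak K}
\newcommand{\J}{\mathfrak J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Tr}{Tr}

\title{Natural statistics for spectral samples:\\ classification and variance inequalities}
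\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Di Nardo, McCullagh and Senato showed that spectral polykays are inherited on the
average when a Hermitian matrix is compressed to a random subspace. We determine all
smooth statistics with this property, for every Dyson index $\beta>0$. A smooth function
of a population of size $n$ has an unbiased estimator from a sample of size $m$ exactly
when it is annihilated by $n-m$ explicit operators, and the estimator is then unique.
We also prove that the variance of any natural statistic, divided by $1/m-1/n$, is
nonincreasing in $m$ if $\beta=1$ or $\beta\ge\sqrt{17}-3\approx1.123$. This is sharp for
every nonconstant population. For all other $\beta>0$ it holds up to a factor $2/\beta$.
\end{abstract}

\section{Outline}

In the spectral sampling of Di Nardo, McCullagh and Senato \cite{DMS}, a population
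$\xb=(x_1,\dots,x_n)$ is replaced by the eigenvalues $\yb$ of the compression of
$\diag(\xb)$ to a uniformly random complex subspace of dimension $m$. Their main result,
Theorem~5.5 of \cite{DMS}, says that the spectral polykays of degree at most $m$ are
\emph{natural}, that is, $E(\K_\rho(\yb)\mid\xb)=\K_\rho(\xb)$. It concerns one family of
polynomials, the unitary group, and first moments. We remove these three restrictions.
Sampling will depend on a Dyson index $\beta>0$, the unitary case being $\beta=2$.

Our first aim is to find all natural statistics. Theorem~\ref{class} shows, for every
$\beta>0$, that a smooth symmetric function $T$ of the population has an unbiased
estimator based on a sample of size $m$ if and only if
\begin{equation}\label{pde}
e_r(D_1,\dots,D_n)\,T=0\qquad\text{for } m<r\le n .
\end{equation}
Here $e_r$ is the elementary symmetric polynomial and the $D_i$ are the Dunkl operators.
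The estimator is unique among locally integrable functions, and it is smooth. In particular,
a spectral polykay is the only unbiased estimator of its population value, and the
restriction on the degree in \cite{DMS} cannot be relaxed.

Our second aim is to say how accurately a natural statistic is inherited. Let $T_m$ be its
value on a sample of size $m$. Theorem~\ref{var} gives, for $k\le m<n$,
\begin{equation}\label{main}
\frac{\var(T_m\mid\xb)}{1/m-1/n}\le C_\beta\,\frac{\var(T_k\mid\xb)}{1/k-1/n},
\qquad
C_\beta=\begin{cases}1,&\beta=1\text{ or }\beta\ge\sqrt{17}-3,\\
2/\beta,&\text{otherwise.}\end{cases}
\end{equation}
Only square integrability of $T_k$ is assumed. The two ratios are equal for the sample
mean, so the constant $1$ is optimal. We do not know whether it is valid for the remaining
values of $\beta$.

The polynomial part of the subject is well understood. The unitary polykays are the matrix
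cumulants of Capitaine and Casalis \cite{CC}, who also treat the orthogonal and symplectic
groups. They have since been studied by Kunisky, Moore and Wein \cite{KMW} and by Lacroix and
Zuber \cite{LZ}. For general $\beta$, inheritance of normalized Jack polynomials is an integral
formula of Okounkov and Olshanski \cite{OO}, which we take as known. Our two theorems are the
spectral counterparts of the results of Halmos \cite{Hal} and Hoeffding \cite{Hoe} on
$U$-statistics; see \cite{BG} for finite populations. Inequality \eqref{main} also parallels
the maximal correlation theorem of Dembo, Kagan and Shepp \cite{DKS} and its free version by
Dadoun and Youssef \cite{DY}. For $\beta=1,2,4$ one could reach \eqref{main} through Radon
transforms on Grassmannians \cite{Gri}. That tool is not available for other $\beta$. To our
knowledge, neither theorem has appeared before.

Sections~\ref{sec3} and \ref{sec4} prepare the tools. The two theorems are proved in
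Sections~\ref{sec5} and \ref{sec6}.

\section{Spectral sampling}

\subsection{Definition}
Fix $\beta>0$ and put $\theta=\beta/2$. Populations and samples are unordered lists of real
numbers, so all functions of them are symmetric. Write $\varphi_\xb(t)=\prod_i(t-x_i)$ and
$\Delta(\xb)=\prod_{i<i'}(x_{i'}-x_i)$. By \emph{weights} we mean a Dirichlet vector with all
parameters equal to $\theta$.

\begin{defn}[Spectral sample]
Let $w=(w_1,\dots,w_n)$ be weights. A spectral sample $\yb$ of size $n-1$ from $\xb\in\R^n$
is defined by
\begin{equation}\label{step}
\varphi_\yb(t)=\varphi_\xb(t)\sum_{i=1}^n\frac{w_i}{t-x_i}.
\end{equation}
Repeating this step with independent weights gives nested samples
$\xb=\yb^{(n)},\yb^{(n-1)},\dots,\yb^{(1)}$.
\end{defn}

By Cramer's rule, \eqref{step} is the characteristic polynomial of the compression of
$\diag(\xb)$ to $u^\perp$, for any unit vector $u$ with $|u_i|^2=w_i$. Hence $\yb$ is real and
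interlaces $\xb$. A uniform real, complex or quaternionic unit vector gives $\beta=1,2$ or $4$,
and for $\beta=2$ we recover the definition of \cite{DMS}. The limit $\beta\to0$ is simple
random sampling. In random matrix theory the nested samples are called the $\beta$-corners
process \cite{AN,GM}. Sampling commutes with affine maps of the line.

\subsection{Natural statistics}
For a function $f$ of $n-1$ variables, put $\Lambda f(\xb)=E(f(\yb^{(n-1)})\mid\xb)$. We use
the same letter for every $n$.

\begin{defn}[Natural statistic]
A list $T_k,T_{k+1},\dots$, in which $T_m$ is a function of $m$ variables, is natural if
$T_{m+1}=\Lambda T_m$ for every $m\ge k$.
\end{defn}

Every integrable $T_k$ generates such a list. The classification problem is to recognize the
functions $T_n$ that arise from a given $k$, and to decide whether $T_n$ determines $T_k$.

\section{Polynomial statistics}\label{sec3}

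\subsection{Jack polynomials and Dunkl operators}
Throughout, $(c)_r=c(c+1)\cdots(c+r-1)$ is the \emph{rising} factorial, and
$(c)_\lambda=\prod_i(c-(i-1)\theta)_{\lambda_i}$ for a partition $\lambda$ with $l(\lambda)$
parts. Let $P_\lambda$ be the monic Jack polynomial with parameter $\theta$, as in \cite{OO}.
Its dual $Q_\lambda$ is a positive multiple of $P_\lambda$, with a factor that does not depend on
the number of variables. For $\xb\in\R^n$ and $l(\lambda)\le n$, put
\[
\J_\lambda(\xb)=Q_\lambda(\xb)/(n\theta)_\lambda .
\]
Let $\cP^n_d$ be the space of symmetric polynomials of degree at most $d$ in each of $n$
variables. It consists of the polynomials of total degree at most $d$ in $e_1,\dots,e_n$, and
the $\J_\lambda$ with $\lambda_1\le d$ form a basis of it. The Dunkl operators
\[
D_i=\frac{\partial}{\partial x_i}+\theta\sum_{i'\ne i}\frac{1-s_{ii'}}{x_i-x_{i'}},
\]
where $s_{ii'}$ exchanges two variables, commute with each other \cite{DX}. We quote two facts.
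By the integral formula of \cite[Section~6]{OO},
\begin{equation}\label{jack}
\Lambda\J_\lambda=\J_\lambda\qquad\text{if } l(\lambda)\le n-1 .
\end{equation}
By \cite{BF}, the Bessel series $B(\ab;\xb)=\sum_{l(\lambda)\le n}P_\lambda(\ab)\J_\lambda(\xb)$
of \cite[(4.2)]{OO} satisfies $p(D)B=p(\ab)B$ for every symmetric polynomial $p$, where the
operators act on $\xb$.

Put $\cD=D_1\cdots D_n$. Since $e_nP_\lambda=P_{\lambda+(1^n)}$, the second fact gives
$\cD\J_\lambda=\J_{\lambda-(1^n)}$ if $\lambda_n>0$, and $\cD\J_\lambda=0$ otherwise. So
$\Lambda$ is injective on polynomials, and
\begin{equation}\label{exact}
\cD\cP^n_d\subset\cP^n_{d-1},\qquad \cP^n_d\cap\ker\cD=\Lambda\cP^{n-1}_d .
\end{equation}
By \eqref{jack}, $\Lambda B(\ab;\cdot)=B((\ab,0);\cdot)$ for $\ab\in\R^{n-1}$. Therefore, on
polynomials,
\begin{equation}\label{comm}
e_r(D)\Lambda=\Lambda e_r(D)\qquad(r\le n-1).
\end{equation}

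For $i\le n$, define the polykays of degree $i$ by expanding in power sums of $\ab$:
\begin{equation}\label{polykay}
\sum_{\lambda\vdash i}P_\lambda(\ab)\J_\lambda(\xb)
=\sum_{\rho=(1^{r_1}2^{r_2}\cdots)\vdash i}\frac{p_\rho(\ab)}{\prod_j (j!)^{r_j}r_j!}\,\K_\rho(\xb).
\end{equation}
They are combinations of the $\J_\lambda$ with coefficients free of $n$, so they are natural.
For $\beta=2$ the Frobenius formula gives
$\K_\rho=\prod_j(\rho_j-1)!\sum_\lambda\chi^\lambda_\rho s_\lambda/(n)_\lambda$, which is the
character expansion of the statistic in \cite[Theorem~5.2]{DMS}. In terms of the power sums
$S_r$ of $\xb$,
\[
\J_{(2)}=\frac{S_2+\theta S_1^2}{2n(n\theta+1)},\qquad
\J_{(1^2)}=\frac{S_1^2-S_2}{(1+\theta)n(n-1)},\qquad
\K_{(2)}=\frac{2\J_{(2)}}{1+\theta}-\J_{(1^2)}=\frac{k_2}{n\theta+1},
\]
where $k_2$ is the sample variance with divisor $n-1$. The covariance matrix of the weights gives
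\begin{equation}\label{dirvar}
\var\langle\bb,w\rangle=\frac{n-1}{n}\,\K_{(2)}(\bb)\qquad(\bb\in\R^n).
\end{equation}

\subsection{Reversing a sampling step}
For $\alpha>0$, let $\mu_n^\alpha$ be the probability on $[0,1]^n$ with density proportional to
$|\Delta(\xb)|^\beta\prod_i(x_i(1-x_i))^{\alpha-1}$. The next proposition is the device of
Anderson \cite{And}.

\begin{prop}\label{rev}
If $\xb$ has law $\mu_n^\alpha$, then $\yb=\yb^{(n-1)}$ has law $\mu_{n-1}^{\alpha+\theta}$. The
adjoint $\Lambda_\alpha^*T(\yb)=E(T(\xb)\mid\yb)$ maps $\cP_d^n$ onto $\cP_d^{n-1}$. Moreover
$\Lambda_\theta^*T(\yb)=\Lambda T(0,\yb,1)$.
\end{prop}

\begin{proof}
Let $t_1<\dots<t_r$, and let $w$ be Dirichlet with parameters $\alpha_1,\dots,\alpha_r$. The
Dixon--Anderson formula \cite[Chapter~4]{For} says that the zeros $\mathbf s$ of
$\sum_j w_j/(s-t_j)$ have density
\[
c(\alpha_1,\dots,\alpha_r)\,\Delta(\mathbf s)\prod_{i,j}|s_i-t_j|^{\alpha_j-1}
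\prod_{j<j'}(t_{j'}-t_j)^{1-\alpha_j-\alpha_{j'}}
\]
on the interlacing region. So the joint density of $(\xb,\yb)$ is proportional to
\[
\Delta(\xb)\Delta(\yb)\prod_{i,j}|x_i-y_j|^{\theta-1}\prod_i(x_i(1-x_i))^{\alpha-1}.
\]
In the variable $\xb$ this is a Dixon--Anderson density with nodes $(0,\yb,1)$ and parameters
$(\alpha,\theta,\dots,\theta,\alpha)$. The first and last assertions follow. In this description
the coefficients of $\varphi_\xb$ are affine in each $y_j$, so $\Lambda_\alpha^*$ maps $\cP^n_d$
into $\cP^{n-1}_d$. It is onto because it is the adjoint of the injective map
$\Lambda\colon\cP^{n-1}_d\to\cP^n_d$.
\end{proof}

Write $\|\cdot\|_\infty$ for the supremum over the unit cube. Markov's inequality states that
$\|\partial_ip\|_\infty\le2d^2\|p\|_\infty$ if $p$ has degree at most $d$ in each variable.

\begin{prop}\label{inv}
There is $C=C(n,\theta,\alpha)$ such that, for all $d\ge2$,
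\[
\|p\|_\infty\le d^{C}\|p\|_{L^2(\mu_n^\alpha)}\quad(p\in\cP^n_d),\qquad\quad
\|p\|_\infty\le d^{C}\|\Lambda p\|_\infty\quad(p\in\cP^{n-1}_d).
\]
\end{prop}

\begin{proof}
By Markov's inequality, $|p|\ge\|p\|_\infty/2$ on a subcube of side $1/(4nd^2)$. On a fixed
fraction of this subcube, all of $|x_i-x_{i'}|$, $x_i$ and $1-x_i$ are at least a constant times
$d^{-2}$. Its measure is thus at least a fixed negative power of $d$, which gives the first bound.

By Proposition~\ref{rev} and \eqref{jack},
\[
\Lambda_\theta^*\Lambda\J_\lambda(\yb)=\J_\lambda(0,\yb,1)
=\frac{((n-1)\theta)_\lambda}{((n+1)\theta)_\lambda}\,\J_\lambda(\yb)
+\text{terms of lower total degree}.
\]
Hence the self-adjoint operator $\Lambda_\theta^*\Lambda$ on
$\cP_d^{n-1}\subset L^2(\mu_{n-1}^{2\theta})$ has eigenvalues
\[
\prod_{i=1}^{n-1}\frac{((n-i)\theta)_{\lambda_i}}{((n-i+2)\theta)_{\lambda_i}}
\ge c^2d^{-2\theta(n-1)},
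\]
with $c=c(n,\theta)>0$. It follows that
$\|\Lambda p\|_\infty\ge c\,d^{-\theta(n-1)}\|p\|_{L^2(\mu_{n-1}^{2\theta})}$. Now apply the first
bound to $\mu_{n-1}^{2\theta}$.
\end{proof}

\section{A symbolic method for two sampling steps}\label{sec4}

In simple random sampling, two deleted values can be exchanged. In unitary sampling, two deleted
directions can be rotated in their plane. This section provides a substitute for general $\beta$.
As in the umbral method used in \cite{DMS}, we work with symbols and a linear evaluation that need
not be positive. Treating $\beta$ as a formal dimension is an idea of Edelman \cite{Ede}.

\subsection{The evaluation}
Fix $\xb\in\R^n$ with $n\ge3$, and put $N=n-1$ and $X=\diag(\xb)$. Let $\yb=\yb^{(N)}$ be drawn
with weights $w$, and let $\zb=\yb^{(N-1)}$ be drawn from $\yb$ with weights $v$. Put
$u_i=\sqrt{w_i}$. Choose a real $n\times N$ matrix $U$, measurably in $(\xb,w)$, whose columns are
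an orthonormal basis of $u^\perp$ with $U^TXU=\diag(\yb)$.

Let $\Gamma=(\gamma_{ab})$ be a symmetric $N\times N$ matrix with unit diagonal, whose entries
above the diagonal are commuting symbols. For integer $\beta$ we interpret them as
$\gamma_{ab}=\langle\omega_a,\omega_b\rangle$, where the $\omega_a$ are independent uniform unit
vectors in $\R^\beta$, independent of $(w,v)$. Consider a monomial in which each index $a$ occurs
$d_a$ times. Its mean is zero unless every $d_a$ is even. In that case, by Wick's formula, the mean
is a polynomial in $\theta$ divided by $\prod_a(\theta)_{d_a/2}$. We use this rational function to
evaluate the monomial for every $\theta>0$.

Let $\Phi$ be a real polynomial in the symbols whose coefficients are bounded functions of $(w,v)$.
We define $E\Phi$ by evaluating the monomials and then averaging over $(w,v)$. Averaging over $v$
alone defines $E(\Phi\mid w)$.

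\begin{prop}\label{pos}
If $\Phi$ has degree at most $1$ in the symbols and constant term $\Phi_0$, then
$E\Phi^2\ge E\Phi_0^2$. If $\Phi$ has degree at most $2$ and $\beta\ge1$, or if $\beta$ is an
integer, then $E\Phi^2\ge0$.
\end{prop}

\begin{proof}
For integer $\beta$ the evaluation is an expectation. In general, fix $(w,v)$. The polynomials of
degree at most $2$ are spanned by
\[
1,\qquad\gamma_{12},\qquad\gamma_{12}^2-\frac1\beta,\qquad
\gamma_{12}\gamma_{13}-\frac{\gamma_{23}}\beta,\qquad\gamma_{12}\gamma_{34}
\]
and their relabellings. For integer $\beta$, each is a spherical harmonic in every $\omega_a$
separately. Two different ones have the same degree in every $\omega_a$ only if they are pairings
of the same four indices. So their Gram matrix is block diagonal, and by rationality this is true
for all $\beta$. The blocks are
\[
1,\qquad\frac1\beta,\qquad\frac{2(\beta-1)}{\beta^2(\beta+2)},\qquad\frac{\beta-1}{\beta^3},\qquad
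\frac1{\beta^3}\begin{pmatrix}\beta&1&1\\1&\beta&1\\1&1&\beta\end{pmatrix}.
\]
The first two are always positive, and all are positive semidefinite for $\beta\ge1$.
\end{proof}

Put $V=U\diag(\sqrt v)\,\Gamma\diag(\sqrt v)\,U^T$. Let $\cA$ be the algebra generated by the
$w_i$, the $V_{ii}$ and the $u_iu_{i'}V_{ii'}$. For integer $\beta$ we have
$V_{ii'}=\langle q_i,q_{i'}\rangle$, where $q_i=\sum_aU_{ia}\sqrt{v_a}\,\omega_a$. Given $w$, the
array $q=(q_1,\dots,q_n)$ is uniform on the unit sphere of $u^\perp\otimes\R^\beta$.

\begin{prop}\label{rat}
Let $\Phi$ be a fixed polynomial in the generators of $\cA$. Then $E(\Phi\mid w)$ is a polynomial
in $w$ with coefficients rational in $\theta$, and $E\Phi$ is rational in $\theta$. Every symmetric
polynomial in $\zb$ belongs to $\cA$, because
\begin{equation}\label{twostep}
\frac{\varphi_\zb(t)}{\varphi_\xb(t)}
=\sum_{i<i'}\frac{w_iV_{i'i'}+w_{i'}V_{ii}-2u_iu_{i'}V_{ii'}}{(t-x_i)(t-x_{i'})}.
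\end{equation}
\end{prop}

\begin{proof}
For fixed $w$, the quantity $E(\Phi\mid w)$ is rational in $\theta$, since only integer powers of
the $v_a$ survive the evaluation. For integer $\beta$, Wick's formula with covariance $I-uu^T$
expresses it as a polynomial in $u$, even in each $u_i$, with coefficients rational in $\theta$.
Two rational functions that agree at infinitely many points are equal, so this expression holds for
all $\theta>0$. The moments of $w$ are rational in $\theta$ as well.

Put $G=(t-X)^{-1}$. Block inversion gives
\[
U(t-\diag(\yb))^{-1}U^T=G-\frac{Guu^TG}{u^TGu}.
\]
Multiply by $V$ and take traces. The left side becomes
$\sum_av_a/(t-y_a)=\varphi_\zb/\varphi_\yb$. Since $\varphi_\yb/\varphi_\xb=u^TGu$, we obtain
$\varphi_\zb/\varphi_\xb=(u^TGu)\Tr(GV)-u^TGVGu$, which is \eqref{twostep}.
\end{proof}

\subsection{Rotating the two steps}
For $\beta=1,2$ the following vectors are the edges of the random closed polygons of
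\cite{HK,CDS}.

\begin{prop}\label{rot}
Let $\beta$ be an integer and put $\zeta_i=(w_i-|q_i|^2,\,2u_iq_i)\in\R^{\beta+1}$. The law of
$(\zeta_1,\dots,\zeta_n)$ is invariant under simultaneous rotations, and $\zb$ is a rotation
invariant function of these vectors.
\end{prop}

\begin{proof}
We have $|\zeta_i|=w_i+|q_i|^2$. The numerator in \eqref{twostep} equals
$\frac12(|\zeta_i||\zeta_{i'}|-\langle\zeta_i,\zeta_{i'}\rangle)$, which proves the second claim.

Take independent variables $G_i\sim\mathrm{Gamma}(\theta)$ and $h_i\sim\mathcal N(0,I_\beta/2)$,
and put $\tilde\zeta_i=(G_i-|h_i|^2,\,2\sqrt{G_i}\,h_i)$. The length $G_i+|h_i|^2$, the
$\mathrm{Beta}(\theta,\theta)$ variable $G_i/(G_i+|h_i|^2)$ and the direction of $h_i$ are
independent. Hence the $\tilde\zeta_i$ are independent isotropic vectors. Write $G_i=\rho w_i$ and
$h_i=u_i\eta+\sqrt\sigma\,q_i$, where $\rho=\sum G_i$, $\eta=\sum u_ih_i$ and $\sum|q_i|^2=1$. Then
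$(w,q)$ has the required law and is independent of $(\rho,\eta,\sigma)$. Also
\[
\sum_i\tilde\zeta_i=(\rho-\sigma-|\eta|^2,\,2\sqrt\rho\,\eta),\qquad
\sum_i|\tilde\zeta_i|=\rho+\sigma+|\eta|^2 .
\]
Condition on the first sum being within $\delta$ of $0$ and the second within $\delta$ of $2$.
This event has positive probability, is rotation invariant, and is independent of $(w,q)$. As
$\delta\to0$ it forces $(\rho,\eta,\sigma)\to(1,0,1)$. So the conditional laws of
$(\tilde\zeta_i)$ are rotation invariant and converge to the law of $(\zeta_i)$.
\end{proof}

Given a polynomial $g$ in $n$ variables, substitute
\[
(1-t)w_i+tV_{ii}+2\sqrt{t(1-t)}\,\eta_i
\]
for its $i$th argument and expand in the indeterminates $\eta_i$. Replace each product of an odd
number of $\eta$'s by zero. Replace a product of $2r$ of them by the sum, over the pairings of its
factors, of $\prod u_iu_{i'}V_{ii'}$, divided by $2^r(\theta)_r$. Call the result
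$M_tg\in\cA[t]$. For integer $\beta$ this amounts to setting
$\eta_i=u_i\langle q_i,\varepsilon\rangle$ and averaging over a uniform unit vector
$\varepsilon\in\R^\beta$.

The polynomials $\nu_d(\xi)=\prod_{r=0}^{d-1}\bigl(r(r+2\theta-1)-\xi\bigr)$ form a basis of
$\R[\xi]$. Define $p[g]\in\cA$, linearly in $p\in\R[\xi]$, by
\[
M_tg=\sum_{d\ge0}\frac{t^d}{d!\,(\theta)_d}\,\nu_d[g].
\]
Thus $1[g]=g(w)$. Each entry of $V$ in $M_tg$ comes with a factor $t$, so $p[g]$ has degree at most
$\deg p$ in $V$, and hence in the symbols.

Let $\cH_j$ be the space of orthogonal polynomials of degree $j$ for the law of $w$. On $\cH_j$ the
operator
\[
L=-\sum_{i,i'}w_i(\delta_{ii'}-w_{i'})\partial_i\partial_{i'}-\theta\sum_i(1-nw_i)\partial_i
\]
is multiplication by $\tau_j=j(j+n\theta-1)$; see \cite{DX}. Define a linear functional $\cW_j$ on
$\R[\xi]$ by
\begin{equation}\label{W}
\cW_j(\nu_d)=\frac{(\theta)_d}{(N\theta)_d}\prod_{r=0}^{d-1}(\tau_r-\tau_j)
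=\frac{(\theta)_d(-j)_d(j+n\theta-1)_d}{(N\theta)_d}.
\end{equation}

\begin{prop}\label{ident}
Let $\theta>0$. For polynomials $p,\tilde p,g,\tilde g$ and a symmetric polynomial $f$,
\begin{align}
E\bigl(f(\zb)\,p[g]\bigr)&=p(0)\,E\bigl(f(\zb)g(w)\bigr),\label{ia}\\
E\bigl(p[g]\,\tilde p[\tilde g]\bigr)&=E\bigl((p\tilde p)[g]\;\tilde g(w)\bigr),\label{ib}\\
E\bigl(p[g]\mid w\bigr)&=\cW_j(p)\,g(w)\qquad\text{if } g\in\cH_j.\label{ic}
\end{align}
\end{prop}

\begin{proof}
Identity \eqref{ic} follows once we show, for every polynomial $g$, that
\begin{equation}\label{id}
E\bigl(\nu_d[g]\mid w\bigr)=\frac{(\theta)_d}{(N\theta)_d}\prod_{r=0}^{d-1}(\tau_r-L)\,g(w).
\end{equation}
For fixed polynomials, both sides of \eqref{ia}, \eqref{ib} and \eqref{id} are rational in $\theta$
by Proposition~\ref{rat}. So we may assume that $\beta$ is an integer.

For $e$ in the sphere $S^\beta$, let $\hat g(e)$ be the value of $g$ at the point with coordinates
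$\frac12(|\zeta_i|+\langle\zeta_i,e\rangle)$. Taking $e=(1-2t,\,2\sqrt{t(1-t)}\,\varepsilon)$ shows
that $M_tg$ is a spherical mean of $\hat g$ about the pole $e_0=(1,0)$. On harmonics of degree $l$,
this mean is the value at $e_0$ times the normalized Gegenbauer polynomial
\[
{}_2F_1(-l,\,l+2\theta-1;\,\theta;\,t)=\sum_d\frac{t^d}{d!\,(\theta)_d}\,\nu_d\bigl(l(l+2\theta-1)\bigr).
\]
Hence $p[g]=(p(A)\hat g)(e_0)$, where $A$ is minus the Laplacian of $S^\beta$. By
Proposition~\ref{rot}, the expectations in \eqref{ia} and \eqref{ib} do not change when $e_0$ is
replaced by an independent uniform point of $S^\beta$. Both identities follow, because $A$ is
self-adjoint and annihilates constants.

For \eqref{id}, lift $g$ to the function $g(|h_1|^2,\dots,|h_n|^2)$ on the unit sphere of
$\R^n\otimes\R^\beta$. The Laplacian of this sphere acts on such lifts as $-4L$. For fixed $w$, the
quantity $\phi_g(t)=E(M_tg\mid w)$ is the average of the lift over the points
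$\sqrt{1-t}\,u\otimes\varepsilon+\sqrt t\,q$, which form an orbit of $O(\beta)\times O(N\beta)$.
Averaging over this group commutes with the Laplacian, so
\[
t(1-t)\phi_g''+(N\theta-n\theta t)\phi_g'=-\phi_{Lg}.
\]
Comparing coefficients gives $(d+1)(d+N\theta)\,[t^{d+1}]\phi_g=[t^d]\phi_{(\tau_d-L)g}$. Since
$\phi_g(0)=g(w)$, this proves \eqref{id}.
\end{proof}

Identity \eqref{ic} is a formal version of the canonical correlations of Dirichlet pairs studied
in \cite{GS}. We shall need one special case of \eqref{ia}. For $\bb\in\R^n$, let $\bb'\in\R^N$ be
the diagonal of $U^T\diag(\bb)U$. Take $g(w)=\langle\bb,w\rangle$ and $p=\nu_1$. Then $p(0)=0$ and
$p[g]=\theta\sum_ib_i(V_{ii}-w_i)$. Each symbol evaluates to zero, so
\begin{equation}\label{swap}
E\bigl(f(\zb)\langle\bb',v\rangle\bigr)=E\bigl(f(\zb)\langle\bb,w\rangle\bigr).
\end{equation}

\subsection{Orthogonal polynomials}

\begin{prop}\label{wilson}
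For $0\le d\le j$ there are polynomials $R_{d,j}$ of degree $d$ such that $R_{d,j}(0)=1$ and
$\cW_j(R_{d,j}R_{d',j})=\delta_{dd'}/c_{d,j}$. Here $c_{0,j}=1$ and, for $d\ge1$,
\begin{equation}\label{c}
c_{d,j}=\frac{(N\theta+2d-1)(N\theta)_{d-1}}{((N-1)\theta)_d}\,\frac{(\theta)_d}{d!}
\prod_{r=0}^{d-1}\frac{(j-r)(j+n\theta-1+r)}{(j-r-1+\theta)(j+N\theta+r)}.
\end{equation}
\end{prop}

\begin{proof}
We use Wilson's orthogonality relations \cite{Wil}. Let $\alpha_1,\dots,\alpha_4>0$ have sum
$\sigma$. Put $\psi_r=(\alpha_1+\mathrm is)_r(\alpha_1-\mathrm is)_r$ and
$A_r=\prod_{l=2}^4(\alpha_1+\alpha_l)_r$. Wilson's probability measure gives $\psi_r$ the mean
$A_r/(\sigma)_r$. The polynomials
\[
R_d=\sum_{r=0}^d\frac{(-d)_r(d+\sigma-1)_r}{r!\,A_r}\,\psi_r
\]
are orthogonal for it, and for $d\ge1$ the mean of $R_d^2$ is
\[
\frac{d!\,(\alpha_2+\alpha_3)_d(\alpha_2+\alpha_4)_d(\alpha_3+\alpha_4)_d}
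{(\sigma+2d-1)(\sigma)_{d-1}A_d}.
\]
As statements about the functional $\psi_r\mapsto A_r/(\sigma)_r$, these are rational identities in
the parameters. They hold whenever no denominator vanishes. Take
\[
(\alpha_1,\dots,\alpha_4)=\bigl(\theta-\tfrac12,\ \tfrac12,\ \tfrac12-\theta-j,\ j+N\theta-\tfrac12\bigr),
\qquad s^2=-\xi-\alpha_1^2 .
\]
Then $\sigma=N\theta$, $\psi_r=\nu_r$, and the functional is \eqref{W}. Moreover $A_r\ne0$ for
$r\le j$, and $\nu_r(0)=0$ for $r\ge1$. Substitution gives \eqref{c}.
\end{proof}

\begin{prop}\label{num}
If $\theta\le1$, then $c_{1,j}\ge(N\theta+1)/(N-1)$ for all $j\ge1$. Put $K=1$ if $\beta\ge2$,
$K=2$ if $\sqrt{17}-3\le\beta<2$, and $K=3$ if $\beta=1$. In each of these cases,
\[
\sum_{d=1}^{\min(K,j)}c_{d,j}\ge\frac{N+1}{N-1}\qquad(j\ge1).
\]
\end{prop}

\begin{proof}
By \eqref{c},
\[
c_{1,j}=\frac{N\theta+1}{N-1}\cdot\frac{\tau_j}{\tau_j+N\theta(\theta-1)},\qquad
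c_{1,1}=\frac{N+1}{N-1}.
\]
This settles $j=1$. It also settles $\theta\ge1$, because $c_{1,j}$ is then nondecreasing in $j$.

Let $\theta\le1$. In the $r$th factor of the product in \eqref{c}, the numerator exceeds the
positive denominator by $(1-\theta)(N\theta+2r)$. So each factor is at least $1$, which gives the
first assertion. The first fraction in \eqref{c} is at least
$(N\theta)_d/((N-1)\theta)_d\ge N/(N-1)$. Hence, for $j\ge K$,
\[
\sum_{d=1}^{K}c_{d,j}\ge\frac1{N-1}\Bigl(1+N\sum_{d=1}^K\frac{(\theta)_d}{d!}\Bigr).
\]
For $K=2$ the last sum is $\theta(\theta+3)/2$, which is at least $1$ when $2\theta\ge\sqrt{17}-3$.
For $K=3$ and $\theta=\frac12$ it is $19/16$. There remains $\theta=\frac12$ with $j=2$, and here
\[
c_{2,2}=\frac{N(N+3)(N+5)}{(N-1)(N+1)(N+4)}\ge\frac{N+1}{N-1}.\qedhere
\]
\end{proof}

\section{Classification of natural statistics}\label{sec5}

Let $I$ be an interval with nonempty interior. Call a symmetric Borel function $f$ on $I^m$
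\emph{locally integrable} if $\int_{J^m}|f|\,|\Delta|^\beta<\infty$ for every compact interval
$J\subset I$. For $\beta=1,2,4$ this is ordinary local integrability as a function of a matrix. By
Proposition~\ref{rev} with $\alpha=1$, the function $\Lambda f$ is then defined almost everywhere,
is locally integrable, and depends only on the almost everywhere class of $f$. The condition is
mild. Iterating Proposition~\ref{rev} shows that it holds whenever $I$ is open and
$E(|f(\yb^{(m)})|\mid\xb)$ is locally bounded in $\xb$.

Smooth means $C^\infty$, up to the boundary if there is one. Call a sequence \emph{rapidly
decreasing} if it is $O(d^{-r})$ for every $r$. By Jackson's theorem and symmetrization, a smooth
symmetric $f$ on $[0,1]^n$ has approximations $p_d\in\cP_d^n$ with $\|f-p_d\|_\infty$ rapidly
decreasing. Conversely, if $p_d\in\cP_d^n$ and $\|p_{d+1}-p_d\|_\infty$ is rapidly decreasing, then
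$p_d$ converges with all its derivatives, by Markov's inequality. The operator $\Lambda$ does not
increase the supremum norm or the index $d$, and the $D_i$ are continuous on $C^\infty([0,1]^n)$.
Hence $\Lambda$ preserves smoothness, and \eqref{comm} holds for smooth symmetric functions.

We first treat one sampling step.

\begin{prop}\label{one}
Let $I=[0,1]$ and $n\ge2$.
\begin{itemize}
\item[\rm(a)] If $f$ is locally integrable on $I^{n-1}$ and $\Lambda f=0$ a.e., then $f=0$ a.e.
\item[\rm(b)] If $f$ is locally integrable and $\Lambda f$ agrees a.e.\ with a smooth $T$, then $\cD T=0$.
\item[\rm(c)] If $T$ is smooth and symmetric and $\cD T=0$, then $T=\Lambda f$ for a smooth symmetric $f$.
\end{itemize}
\end{prop}

\begin{proof}
Brackets denote integration against $\mu_n^1$ or $\mu_{n-1}^{1+\theta}$, and
$\Lambda^*=\Lambda_1^*$.

(a) For every symmetric polynomial $p$ we have $\langle f,\Lambda^*p\rangle=\langle\Lambda f,p\rangle=0$.
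By Proposition~\ref{rev}, $f$ is orthogonal to all symmetric polynomials. So $f=0$ a.e.

For the other two parts, put $\varpi=\prod_ix_i(1-x_i)$. We claim that, for smooth $T$ and every
symmetric polynomial $q$,
\begin{equation}\label{parts}
\langle\cD T,\varpi q\rangle=(-1)^n\langle T,\cD(\varpi q)\rangle .
\end{equation}
First, $\langle D_iF,G\rangle=-\langle F,D_iG\rangle$ whenever $G$ vanishes on the faces $x_i=0$
and $x_i=1$. Indeed, $(G\,D_iF+F\,D_iG)|\Delta|^\beta$ equals $\partial_i(FG|\Delta|^\beta)$ plus
integrable terms, each odd under some $s_{ii'}$. Next, $G_r=D_r\cdots D_1(\varpi q)$ is symmetric in
$x_{r+1},\dots,x_n$ and divisible by $\prod_{i>r}x_i(1-x_i)$. This follows by induction on $r$: the
symmetry removes the terms of $D_{r+1}G_r$ with $i'>r+1$, and the other terms act on
$x_1,\dots,x_{r+1}$ only. Moving $D_1,\dots,D_n$ across in turn proves \eqref{parts}.

(b) Put $p=\cD(\varpi q)$. By \eqref{parts} and \eqref{exact}, $p$ is orthogonal to
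$\Lambda\cP_d^{n-1}$ for all $d$. Hence the polynomial $\Lambda^*p$ is zero, and
\[
\langle\cD T,\varpi q\rangle=(-1)^n\langle\Lambda f,p\rangle=(-1)^n\langle f,\Lambda^*p\rangle=0 .
\]
Since $q$ is arbitrary and $\cD T$ is symmetric, $\cD T=0$.

(c) Let $p_d$ be the orthogonal projection of $T$ on $\cP_d^n$, and put $q=\cD p_d$. By
\eqref{exact}, $q\in\cP^n_{d-1}$ and $\cD(\varpi q)\in\cP^n_d$. Therefore
\[
\langle q,\varpi q\rangle=(-1)^n\langle p_d,\cD(\varpi q)\rangle
=(-1)^n\langle T,\cD(\varpi q)\rangle=\langle\cD T,\varpi q\rangle=0 .
\]
So $q=0$, and $p_d=\Lambda f_d$ with $f_d\in\cP_d^{n-1}$. By Jackson's theorem, $\|T-p_d\|_{L^2}$ is
rapidly decreasing. By Proposition~\ref{inv}, so are $\|p_{d+1}-p_d\|_\infty$ and
$\|f_{d+1}-f_d\|_\infty$. Thus $f_d$ converges uniformly to a smooth $f$, and $\Lambda f=T$.
\end{proof}

\begin{theorem}[Classification]\label{class}
Let $\beta>0$ and $1\le m<n$. A locally integrable function $f$ on $I^m$ is determined almost
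everywhere by the values of $E(f(\yb^{(m)})\mid\xb)$ for almost all $\xb\in I^n$. For a smooth
symmetric function $T$ on $I^n$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $T(\xb)=E(f(\yb^{(m)})\mid\xb)$ for almost all $\xb$, with $f$ locally integrable;
\item[\rm(ii)] $T$ satisfies the equations \eqref{pde};
\item[\rm(iii)] $T(\xb)=E(f(\yb^{(m)})\mid\xb)$ for all $\xb$, with $f$ smooth.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose first that $I=[0,1]$. The conditional expectation is $\Lambda^{n-m}f$, so uniqueness
follows by repeated use of Proposition~\ref{one}(a). Clearly (iii) implies (i). We prove the other
implications by induction on $n-m$, the case $n=m$ being trivial.

Assume (i). By Proposition~\ref{one}(b) and (c), $\cD T=0$ and $T=\Lambda F$ with $F$ smooth. By
uniqueness, $F=\Lambda^{n-1-m}f$ a.e. The induction hypothesis gives $e_r(D)F=0$ for $m<r<n$, and
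\eqref{comm} gives $e_r(D)T=0$ for these $r$. Thus (ii) holds.

Assume (ii). Then $T=\Lambda F$ with $F$ smooth, and $\Lambda e_r(D)F=e_r(D)T=0$ for $m<r<n$. By
uniqueness, $e_r(D)F=0$ for these $r$. The induction hypothesis gives (iii).

An affine map covers every compact interval. A general interval is an increasing union of compact
ones, and by uniqueness the smooth estimators on these agree where they overlap.
\end{proof}

\begin{cor}
A symmetric polynomial on $\R^n$ has a locally integrable unbiased estimator from a sample of size
$m<n$ if and only if it is a combination of the $\J_\lambda$ with $l(\lambda)\le m$. The estimator is
a.e.\ equal to the same combination evaluated on the sample. In particular, for $\rho\vdash i\le n$,
the only such estimator of $\K_\rho(\xb)$ is $\K_\rho(\yb^{(m)})$ if $m\ge i$, and there is none if
$m<i$.
\end{cor}

\begin{proof}
Sufficiency is \eqref{jack}. If an estimator exists, the polynomial is annihilated by $\cD$, so it
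involves only partitions with $l(\lambda)\le n-1$. By uniqueness, its preimage under $\Lambda$ is the
same combination in $n-1$ variables, and we repeat the argument. Finally, every $p_\rho$ occurs in
the expansion of $P_{(1^i)}=e_i$. By \eqref{polykay}, $\J_{(1^i)}$ therefore occurs in $\K_\rho$.
\end{proof}

\begin{rem}
For $m=1$ and $n=2$, equation \eqref{pde} reads
$(x_1-x_2)\partial_1\partial_2T=\theta(\partial_1-\partial_2)T$. This is the classical
Euler--Poisson--Darboux equation for Dirichlet averages \cite{Car}.
\end{rem}

\section{Variances of natural statistics}\label{sec6}

In this section all expectations are conditional on $\xb\in\R^n$, and we write $T_m$ for
$T_m(\yb^{(m)})$. For a natural statistic, $T_n,T_{n-1},\dots,T_k$ is a martingale with respect to
the successive weights. Put
\[
s_m=m(m+1)\,E(T_m-T_{m+1})^2 .
\]
Martingale increments are orthogonal, so
\begin{equation}\label{sum}
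\var T_m=\sum_{l=m}^{n-1}s_l\Bigl(\frac1l-\frac1{l+1}\Bigr).
\end{equation}
Thus the $s_m$ are the slopes of $\var T_m$ as a function of $1/m$.

\begin{theorem}[Variance inequality]\label{var}
Let $\beta>0$, and let $T_k,\dots,T_n$ be natural with $ET_k^2<\infty$. Then
\begin{equation}\label{slopes}
s_N\le C_\beta\,s_m\qquad(k\le m<N<n),
\end{equation}
and \eqref{main} holds. In particular, if $\beta=1$ or $\beta\ge\sqrt{17}-3$, then $\var T_m$ is a
convex function of $1/m$. For the sample mean, every $s_m$ equals $\K_{(2)}(\xb)$.
\end{theorem}

\begin{proof}
To prove \eqref{slopes} we may condition on $\yb^{(N+1)}$, and so assume that $N=n-1$. The law of
$\yb^{(m)}$ has compact support and conditional expectations are contractions in $L^2$. By
approximation we may therefore assume that $T_m$ is a polynomial.

Use the notation of Section~\ref{sec4} with $f=T_{N-1}$. By Proposition~\ref{rat},
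$T_N=E(f(\zb)\mid w)$ is a polynomial $g(w)$. Write $g=\sum_jg_j$ with $g_j\in\cH_j$. Then
$E(f(\zb)g_j)=Eg_j^2$ and
\begin{equation}\label{sN}
s_N=N(N+1)\sum_{j\ge1}Eg_j^2 .
\end{equation}
Put $H_{d,j}=c_{d,j}R_{d,j}[g_j]$. By Propositions~\ref{ident} and \ref{wilson}, the $H_{d,j}$ are
mutually orthogonal for the evaluation, and
\begin{equation}\label{bessel}
EH_{d,j}^2=E\bigl(f(\zb)H_{d,j}\bigr)=c_{d,j}\,Eg_j^2 .
\end{equation}

\emph{The case $C_\beta=1$.} It is enough to compare consecutive slopes, so let $m=N-1$. Take $K$ as
in Proposition~\ref{num}, and let $H$ be the sum of the $H_{d,j}$ with $0\le d\le\min(K,j)$. Then
$f(\zb)-H$ has degree at most $K$ in the symbols. In each of the three cases, Proposition~\ref{pos}
gives $E(f(\zb)-H)^2\ge0$. By \eqref{bessel} and Proposition~\ref{num},
\[
E(T_{N-1}-T_N)^2=Ef(\zb)^2-Eg^2\ge\sum_{j\ge1}\sum_{d=1}^{\min(K,j)}c_{d,j}\,Eg_j^2
\ge\frac{N+1}{N-1}\sum_{j\ge1}Eg_j^2 .
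\]
Multiplying by $N(N-1)$ gives $s_{N-1}\ge s_N$.

\emph{The case $C_\beta=2/\beta$.} Here $\theta<1$. Comparing consecutive slopes would lose a factor
at every step, so we carry a single test function down to level $m$. Put
\[
H=\sum_{j\ge1}H_{1,j},\qquad\psi=\sum_{j\ge1}c_{1,j}g_j,\qquad
Q=E(g\psi)=\sum_{j\ge1}c_{1,j}\,Eg_j^2 .
\]
Then $E(H\mid w)=0$ by \eqref{ic}, and $EH^2=E(f(\zb)H)=Q$ by \eqref{bessel}. Since $H$ is affine in
$V$, its constant term in the symbols is affine in $v$. As $\sum v_a=1$, this term can be written
$\psi(w)-\langle\bb,v\rangle$, where $\bb=\bb(w)\in\R^N$ is bounded. The three properties of $H$,
together with Proposition~\ref{pos} and \eqref{dirvar}, give
\begin{equation}\label{start}
\sum_ab_a=N\psi,\qquad E\bigl(T_{N-1}\langle\bb,v\rangle\bigr)=0,\qquad
E\,\K_{(2)}(\bb)\le\frac{NQ}{N-1}.
\end{equation}

Let $w^{(l)}$ be the weights used to sample from $\yb^{(l)}$, so that $w^{(N)}=v$. Let $U^{(l)}$ be
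the corresponding $l\times(l-1)$ matrix of Section~\ref{sec4}. Put $\bb^{(N)}=\bb$, and let
$\bb^{(l-1)}$ be the diagonal of $(U^{(l)})^T\diag(\bb^{(l)})U^{(l)}$. Given the earlier weights, the
eigenvalues of this matrix are a spectral sample from $\bb^{(l)}$. The diagonal of a symmetric matrix
has the same sum as its eigenvalues and no larger sum of squares. Since $\K_{(2)}$ is natural, it
follows that
\begin{equation}\label{contr}
E\,\K_{(2)}(\bb^{(m+1)})\le E\,\K_{(2)}(\bb^{(N)})\le\frac{NQ}{N-1}.
\end{equation}

Let $\Sigma_l$ be the sum of the entries of $\bb^{(l)}$, and put
\[
\sigma_l=\langle\bb^{(l+1)},w^{(l+1)}\rangle=\Sigma_{l+1}-\Sigma_l .
\]
For $m\le l\le N-2$, apply \eqref{swap} to the population $\yb^{(l+2)}$ and the vector
$\bb^{(l+2)}$, conditionally on the earlier weights. With the martingale property this gives
\[
E(T_l\sigma_l)=E(T_l\sigma_{l+1})=E(T_{l+1}\sigma_{l+1}).
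\]
By \eqref{start}, $E(T_l\sigma_l)=0$ for $m\le l\le N-1$. Hence
$E(T_l\Sigma_l)=E(T_l\Sigma_{l+1})=E(T_{l+1}\Sigma_{l+1})$, and the common value is
$E(T_N\Sigma_N)=NQ$.

Given the earlier weights, $\sigma_m$ has mean $\Sigma_{m+1}/(m+1)$. Let $\tilde\sigma_m$ be
$\sigma_m$ minus this mean. Then
\[
E\bigl((T_m-T_{m+1})\tilde\sigma_m\bigr)=E(T_m\sigma_m)-E(T_{m+1}\sigma_m)=-\frac{NQ}{m+1},
\]
while \eqref{dirvar} and \eqref{contr} give
\[
E\tilde\sigma_m^2\le\frac m{m+1}\cdot\frac{NQ}{N-1}.
\]
The Cauchy--Schwarz inequality now yields $s_m\ge N(N-1)Q$. By Proposition~\ref{num} and \eqref{sN},
\[
s_m\ge N(N\theta+1)\sum_{j\ge1}Eg_j^2\ge\theta\,s_N .
\]
This completes the proof of \eqref{slopes}.

Return to general $n$ and put $\bar s_m=\var T_m/(1/m-1/n)$. By \eqref{sum}, $\bar s_m$ is a weighted
average of $s_m,\dots,s_{n-1}$, so
\begin{equation}\label{jk}
\bar s_m\le C_\beta\,s_l\qquad(k\le l<m).
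\end{equation}
Also $\bar s_k$ is a weighted average of $s_k,\dots,s_{m-1}$ and $\bar s_m$. Since $C_\beta\ge1$, we
get $\bar s_m\le C_\beta\bar s_k$, which is \eqref{main}.

For the sample mean, $mT_m=(m+1)T_{m+1}-\langle\yb^{(m+1)},w^{(m+1)}\rangle$. So \eqref{dirvar} gives
$s_m=E\,\K_{(2)}(\yb^{(m+1)})=\K_{(2)}(\xb)$.
\end{proof}

In \cite{DMS}, conditional covariances are given for $\K_{(1)}$ and $\K_{(2)}$. Applied to linear
combinations, \eqref{main} bounds the covariance matrix of any family of polykays, of any degrees.
It also has the following consequences, the second being a spectral form of the Efron--Stein
inequality \cite{ES}.

\begin{cor}
Let $\beta=1$ or $\beta\ge\sqrt{17}-3$, and let $1\le k<m<n$. For every nonconstant population, the
maximal correlation between $\yb^{(k)}$ and $\yb^{(m)}$ is
\[
\sqrt{\frac{k(n-m)}{m(n-k)}} .
\]
For every natural statistic with $ET_k^2<\infty$, the jackknife estimator
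\[
\Bigl(1-\frac mn\Bigr)(m-1)\var\bigl(T_{m-1}\mid\yb^{(m)}\bigr)
\]
has mean at least $\var T_m$, with equality for the sample mean.
\end{cor}

\begin{proof}
The squared maximal correlation is the supremum of $\var T_m/\var T_k$ over square integrable $T_k$
of positive variance. It is bounded by \eqref{main}, and the sample mean attains the bound. The second
assertion is \eqref{jk} with $l=m-1$.
\end{proof}

\begin{rem}
We expect that $C_\beta$ can be replaced by $1$ also for $0<\beta<1$ and $1<\beta<\sqrt{17}-3$, but we
have not proved this. The first case of the proof would need polynomials of higher degree in the
symbols, and for these $\beta$ the evaluation is not positive on their squares.
\end{rem}

\end{document}
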